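\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{{\mathbb R}}
\newcommand\NN{{\cal N}}
\newcommand\av[1]{\langle #1\rangle}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\Box$\medskip}}

\begin{document}

\title{The optimal constant between global existence\\ and blow up for interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the parabolic-elliptic model of gravitating particles and chemotaxis in dimension $d\ge3$, we find the largest constant $\eta_d$ such that all real-valued, well localized data below $\eta_d|x|^{-2}$ have global solutions. No symmetry or sign condition is imposed. This constant equals Chandrasekhar's value $2(d-2)$ if $d\ge10$, and is strictly larger if $3\le d\le9$. We also obtain space-time decay estimates, extend them to systems with several species, and prove blow up for real-valued oscillating data.
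\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem in $\R^d$, $d\ge3$, for the systems
\begin{equation}\label{syst}
\partial_tu_j=\Delta u_j+\nabla\cdot(u_jb_j),\qquad
b_j=\sum_{k=1}^m c_{jk}\,\nabla E_d*u_k,\qquad j=1,\dots,m,
\end{equation}
where $\Delta E_d=\delta_0$ and the $c_{jk}$ are real constants. The datum $u_0$ is taken in the space $L^\infty_2$ of functions such that $(1+|x|)^2u_0$ is bounded. The main example is
\begin{equation}\label{grav}
\partial_tu=\Delta u+\nabla\cdot(u\nabla\varphi),\qquad \nabla\varphi=\nabla E_d*u,
\end{equation}
which describes self-gravitating particles and is also known as the parabolic-elliptic Keller--Segel model. Changing $u$ into $-u$ turns it into the Debye equation. The Nernst--Planck system corresponds to $m=2$, $c_{11}=c_{22}=-1$, $c_{12}=c_{21}=1$.

Biler and Brandolese \cite{BB} proved, for a class of systems containing \eqref{syst}, that if $|u_0(x)|\le\eta|x|^{-2}$ with an unspecified small $\eta$, then the solution is global and
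\begin{equation}\label{decay}
|u(x,t)|\le\frac{C}{1+t+|x|^2}.
\end{equation}
They also showed that \eqref{grav} blows up for a complex-valued datum in ${\cal S}_0$, the space of Schwartz functions all of whose moments vanish.

Other results for general data require smallness in a Morrey space \cite{Lem}, or an explicit bound in $L^{d/2}$ \cite{CCE}, a space which excludes the decay $|x|^{-2}$. Much more is known for \emph{radial nonnegative} solutions of \eqref{grav}. They are global if they start below the Chandrasekhar solution $2(d-2)|x|^{-2}$, see \cite{BKP,Win}. Naito \cite{Nai} proved that the constant $2(d-2)$ is optimal when $d\ge10$, and that for $d\le9$ some data exceeding it have bounded solutions; see the recent account in \cite{NS}. The criterion of \cite{BZ} gives blow up above $2(d-2)C(d)|x|^{-2}$, with an explicit $C(d)\in(1,2)$. To our knowledge, the optimal constant had not been determined for $3\le d\le9$, even for radial data.

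Our first aim is to find the optimal $\eta$ for \eqref{grav}, in all dimensions and for all real-valued data. For $a>0$, let $W_a$ solve
\begin{equation}\label{W}
W''+\Bigl(\frac{d+1}\rho+\frac\rho2+\rho W\Bigr)W'+W+dW^2=0,\qquad W(0)=a,\quad W'(0)=0.
\end{equation}
We shall see that $\ell(a)=\lim_{\rho\to\infty}\rho^2W_a(\rho)$ exists, and we put
$$\eta_d=(d-2)\sup_{a>0}\ell(a).$$
Here is the main result; section~\ref{sec global} contains a stronger form of its first part, which also covers \eqref{syst}.

\begin{theorem}\label{th1}
We have $\eta_d=2(d-2)$ if $d\ge10$, and $2(d-2)<\eta_d<4(d-2)$ if $3\le d\le9$.
\begin{enumerate}
\item[(i)] Let $u_0\in L^\infty_2$ be real-valued and $u_0(x)\le\eta|x|^{-2}$, with $0<\eta\le\eta_d$. Then the solution of \eqref{grav} is global. It satisfies \eqref{decay}, except possibly when $d\ge10$ and $\eta=\eta_d$.
\item[(ii)] Let $\eta>\eta_d$. Then the solution of \eqref{grav} with $u_0=\eta(1+|x|)^{-2}$ blows up in finite time. So does the solution issued from some real-valued $u_0\in{\cal S}_0$ with $|u_0(x)|\le\eta(1+|x|)^{-2}$.
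\end{enumerate}
\end{theorem}

The assumption in (i) is one-sided: the negative part of $u_0$ can be as large as we wish. The exception in (i) cannot be removed, since in that case there are solutions which grow without bound as $t\to\infty$, see \cite{CW,NS}. We do not determine the optimal constant for complex-valued data, or for the variable coefficients allowed in \cite{BB}.

The proof compares $u$ with self-similar solutions by symmetrization. This technique was applied to chemotaxis by D\'\i az, Nagai and Rakotoson \cite{DNR}, see also \cite{KY}. Combined with \cite{BKP}, it would already lead to global existence for nonnegative data and $\eta<2(d-2)$. We give a direct proof of a version valid for signed solutions and for systems. Self-similar solutions of \eqref{grav} were studied in \cite{Sen,BKW}. Their role as a threshold is modelled on the theory of the equation $u_t=\Delta u+u^p$, see \cite{GV,SW,Nai2}.

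Our second aim is to show that, in higher dimensions, blow up is the rule for large oscillating data.

\begin{theorem}\label{th2}
Let $d\ge5$ and let $f\ne0$ be any real-valued function in ${\cal S}_0$. For all large $\lambda$, the solution of \eqref{grav} with $u_0=\lambda f$ blows up before the time $C(f)/\lambda$.
\end{theorem}

The positivity of the Fourier transform used in \cite{BB} is replaced here by the positivity of a quadratic form in $\nabla\varphi$. In both theorems the $L^\infty$ norm becomes unbounded. Unlike in \cite{BB}, not all norms can blow up, because the $L^1$ norm of a real-valued solution does not increase.

\paragraph{Notations.}
$B_r$ is the ball of radius $r$ centered at the origin, $\av f_r$ is the mean value of $f$ on $B_r$, and $\sigma_d$ is the area of the unit sphere. We write $f^\pm=\max(\pm f,0)$. The letters $C$ and $c$ stand for positive constants whose values may change.

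\section{Global existence up to the optimal constant}\label{sec global}

From now on all functions are real-valued. For $u_0\in L^\infty_2$, system \eqref{syst} has a unique maximal mild solution, bounded in $L^\infty_2$ on $[0,T]$ for each $T<T^*$, see \cite[Remark 2.1]{BB}. This is what we call the solution. We use some standard consequences of the Duhamel formula and of linear parabolic theory. The solution is smooth, with bounded derivatives, on $\R^d\times[\varepsilon,T]$, and
\begin{equation}\label{init}
\|u(t)-e^{t\Delta}u_0\|_\infty\le C\sqrt t\qquad(0\le t\le T).
\end{equation}
Radial symmetry and nonnegativity are preserved, and $\|u_j(t)\|_1$ is nonincreasing.

By the singular Gronwall lemma in $L^\infty_2$, \emph{the solution can be continued as long as the drifts $b_j$ stay bounded}. In particular, $T^*<\infty$ forces $\|u(t)\|_\infty$ to be unbounded. Indeed, for $p=3d/4$ we have $\frac{d}{dt}\|u_j\|_p^p\le C\|u\|_\infty\|u_j\|_p^p$ and $\|b_j\|_\infty\le C(\|u\|_p+\|u\|_\infty)$.

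For $f$ bounded and vanishing at infinity, let $f^*$ be the symmetric decreasing rearrangement of the \emph{positive part} $f^+$. Thus $\av{f^*}_r$ is the supremum of the mean values of $f^+$ on sets of measure $|B_r|$. Put
$$\NN(f)=\frac{d-2}{d}\sup_{r>0}r^2\av{f^*}_r,\qquad
\NN_0(f)=\frac{d-2}{d}\sup_{r>0}r^2\av{f}_r\le\NN(f).$$
The first quantity is a multiple of the weak $L^{d/2}$ norm of $f^+$. If $f\le\eta|x|^{-2}$, then $\NN(f)\le\eta$. Hence the next statement contains Theorem~\ref{th1}(i).

\begin{theorem}\label{th global}
Let $u_0\in L^\infty_2$.
\begin{enumerate}
\item[(a)] Assume that $\NN(u_0)\le\eta$, or that $u_0$ is radial and $\NN_0(u_0)\le\eta$, where $0<\eta\le\eta_d$. Then the solution of \eqref{grav} is global. If $\eta<\eta_d$ or $d\le9$, it satisfies \eqref{decay}.
\item[(b)] Let $\alpha_k>0$ and $\NN(|u_{0,k}|)\le\alpha_k$ for $k=1,\dots,m$. Assume that
$$\max_j\sum_k|c_{jk}|\alpha_k<\eta_d,$$
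or that all the $u_{0,k}$ are nonnegative and
$$\max_j\Bigl(c_{jj}\alpha_j+\sum_{k\ne j}c_{jk}^+\alpha_k\Bigr)<\eta_d.$$
Then the solution of \eqref{syst} is global and satisfies \eqref{decay}.
\end{enumerate}
\end{theorem}

We prepare the proof by recalling the usual reduction of the radial problem. If $u$ is a radial solution of \eqref{grav}, set $w(r,t)=\frac1d\av{u(t)}_r$ and $z=r^2w$. Then $\nabla\varphi=xw$ and $u=rw_r+dw$. Viewed as a radial function of $\xi\in\R^{d+2}$, $w$ solves
\begin{equation}\label{w}
w_t=\Delta w+uw=\Delta w+w\,\xi\cdot\nabla w+dw^2,
\end{equation}
while
\begin{equation}\label{z}
z_t=z_{rr}+\frac{d-3+z}{r}\,z_r+\frac{d-2}{r^2}\,z(z-2).
\end{equation}
The difference $h=w_1-w_2$ of two such functions satisfies the linear equation $h_t=\Delta h+w_1\xi\cdot\nabla h+(u_2+dw_1)h$, whose coefficients are bounded for $t\le T$. So the comparison principle holds for \eqref{w}, in the whole space and in balls.

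The function $t^{-1}W(r/\sqrt t)$ solves \eqref{w} exactly when $W$ solves the equation in \eqref{W}. The corresponding density is $t^{-1}U(r/\sqrt t)$, with $U=\rho W'+dW$. Put $\rho=e^s$, $Z=\rho^2W$, $P=\rho^2U$, and denote $d/ds$ by a dot. We get
\begin{equation}\label{Z}
\ddot Z+\beta\dot Z+(d-2)Z(Z-2)=0,\qquad \beta=d-4+Z+\tfrac12e^{2s},
\end{equation}
or equivalently
\begin{equation}\label{ZP}
\dot Z=P-(d-2)Z,\qquad \dot P=(2-Z)P-\tfrac12e^{2s}\dot Z.
\end{equation}
Let $Z_a,P_a,U_a$ be the functions associated with $W_a$. The Chandrasekhar solution is $Z\equiv2$, $P\equiv P_*:=2(d-2)$.

Wherever $Z\ge0$ and $P>0$, equations \eqref{ZP} give
\begin{equation}\label{logU}
\frac{d}{ds}\log U=\frac{\dot P}{P}-2\ge-Z-\tfrac12e^{2s}.
\end{equation}
There we can also use the classical Lyapunov function of the stationary problem,
$$L=\tfrac12(Z-2)^2+P-P_*-P_*\log(P/P_*)\ge0.$$
Since $\dot Z=(P-P_*)-(d-2)(Z-2)$, we find
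$$\dot L=-(d-2)(Z-2)^2+\tfrac12e^{2s}Q,\qquad Q=\dot Z\,(P_*-P)/P.$$
If $P\le P_*/2$, then $Q\le P_*$ because $\dot Z\le P$, and $L\ge c$. If $P\ge P_*/2$, then $Q\le C(Z-2)^2$, because $\dot Z(P_*-P)\le\frac14(d-2)^2(Z-2)^2$. In both cases $Q\le4\kappa L$ for some $\kappa=\kappa(d)$. Therefore
\begin{equation}\label{Lyap}
\frac{d}{ds}\bigl(e^{-\kappa e^{2s}}L\bigr)\le-(d-2)e^{-\kappa e^{2s}}(Z-2)^2.
\end{equation}

\begin{lemma}\label{class}
Let $Z\not\equiv0$ be a bounded nonnegative solution of \eqref{Z} on $\R$. Then $Z\equiv2$, or $Z=Z_a$ for some $a>0$.
\end{lemma}

\Proof
By uniqueness for \eqref{Z}, $Z>0$. At a zero of $P$ we have $\dot P=\frac{d-2}2e^{2s}Z>0$. So if $P(s_0)\le0$, then $P<0$ on $(-\infty,s_0)$. The function $e^{(d-2)s}Z$ would then decrease on this half-line, and $Z$ would be unbounded. Hence $P>0$.

On $(-\infty,0]$ we may regard \eqref{Z} as a linear equation with bounded coefficients, so $\dot Z$, $\ddot Z$ and $P$ are bounded there. By \eqref{Lyap}, $L$ has a limit in $[0,\infty]$ as $s\to-\infty$.

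If the limit is finite, then $\int_{-\infty}^0(Z-2)^2ds<\infty$. It follows that $Z\to2$ and $\dot Z\to0$ at $-\infty$. Thus the limit is $0$, and \eqref{Lyap} gives $L\equiv0$, that is, $Z\equiv2$.

If the limit is infinite, then $P\to0$ at $-\infty$. The formula
\begin{equation}\label{ZfromP}
Z(s)=\int_{-\infty}^se^{-(d-2)(s-s')}P(s')\,ds'
\end{equation}
shows that $Z\to0$ too. By \eqref{logU}, $\dot P\ge P$ near $-\infty$, so $P$ and $Z$ are $O(e^s)$. The right-hand side of \eqref{logU} is then integrable at $-\infty$, and $U$ is bounded near $\rho=0$. So are $W$, by \eqref{ZfromP}, and $\rho W'=U-dW$. Now $(\rho^{d+1}W')'=O(\rho^{d+1})$, whence $W'=O(\rho)$. Thus $W$ solves \eqref{W} with $a=W(0)$, and $a>0$ since $W\not\equiv0$.
\endProof

\begin{lemma}\label{prof}
\begin{enumerate}
\item Each $W_a$ is defined and decreasing on $[0,\infty)$, with $0<Z_a<4$ and $0<P_a<4d$. The limit $\ell(a)$ exists and is continuous in $a$.
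\item As $a\to\infty$, $Z_a\to2$ locally uniformly on $\R$, and $\ell(a)\to2$.
\item If $d\ge10$, then $\sup\ell=2$.
\item If $d\le9$, then $\ell$ attains its supremum at some $a$. For this $a$ we have $2<\ell(a)<4$, and $Z_a(s)>\ell(a)$ for large $s$.
\end{enumerate}
\end{lemma}

\Proof
1. Near $\rho=0$, both $Z$ and $P$ are positive. By \eqref{ZfromP}, $Z$ stays positive as long as $P$ does. Moreover $P$ has no first zero, because $\dot P>0$ at such a point. Writing \eqref{W} with an integrating factor, we see that $W'<0$. Thus $0<W\le a$ and $-dW<\rho W'\le0$, so $W$ is global, $\dot Z\le2Z$ and $P\le dZ$.

The energy $\frac12\dot Z^2+(d-2)(\frac13Z^3-Z^2)$ has derivative $-\beta\dot Z^2$, which is nonpositive where $Z\ge1$. At the left end of a component of $\{Z>1\}$ we have $0\le\dot Z\le2$, so the energy is at most $2$. It would exceed $5$ at a point where $Z=4$. Hence $Z<4$.

By \eqref{ZP}, $\dot Z=2e^{-2s}\bigl((2-Z)P-\dot P\bigr)$. An integration by parts shows that $\ell(a)$ exists and that
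\begin{equation}\label{tail}
|Z_a(s)-\ell(a)|\le C(d)e^{-2s}.
\end{equation}
Thus $\ell$ is continuous. Since $Z_a\le ae^{2s}$, we also get $\ell(a)\to0$ as $a\to0$.

2. Let $a\ge1$ and $s_a=-\frac12\log a$. From $Z_a\le ae^{2s}$, $U_a(0)=da$ and \eqref{logU}, we obtain $Z_a(s_a)\le1$ and $de^{-3/4}\le P_a(s_a)\le d$. By \eqref{Lyap}, $L\le C$ on $[s_a,0]$, so $P_a\ge c$ there, uniformly in $a$. The family $Z_a$ is relatively compact in $C^1_{\rm loc}(\R)$. Each of its limit points as $a\to\infty$ is a bounded nonnegative solution of \eqref{Z} with $P\ge c$ on $(-\infty,0]$. By Lemma~\ref{class} it equals $2$. Finally $\ell(a)\to2$ by \eqref{tail}.

3. The function $g=\dot Z-4(2-Z)$ tends to $-8$ at $-\infty$. As long as $g<0$, $e^{4s}(2-Z)$ increases. At a first zero of $g$ we would therefore have $Z<2$ and
$$\dot g=(2-Z)\bigl((d-6)Z-4(d-8)-2e^{2s}\bigr)<(2-Z)(20-2d)\le0,$$
which is impossible. So $g<0$ and $Z_a<2$ everywhere, and part 2 gives the claim.

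4. Put $\zeta=Z_a-2$ and $\gamma=(d-2)Z_a\in(0,28)$, so that $\ddot\zeta+\beta\dot\zeta+\gamma\zeta=0$. The zeros of $\zeta$ are simple. Away from them, $q=\dot\zeta/\zeta$ satisfies
$$\dot q=-(q^2+\beta q+\gamma).$$
Let $\cal O$ be the set of those $a$ for which $\zeta$ has a zero. It is open. To see that it is nonempty, note that $(d-2)^2<8(d-2)$. Hence there is $\delta>0$ such that $q^2+\beta q+\gamma\ge\delta(1+q^2)$ whenever $(\beta,\gamma)$ is close to $(d-2,2(d-2))$. By part 2, this holds for large $a$ on a fixed interval of length $2\pi/\delta$ placed far enough to the left. Then $q$ cannot stay finite on that interval, and $a\in\cal O$.

Next, $q_0=-60e^{-2s}$ satisfies
$$-(q_0^2+\beta q_0+\gamma)-\dot q_0=30-\gamma+O(e^{-2s})>0\qquad\hbox{for }s\ge S,$$
with $S$ independent of $a$. Suppose that the first zero $s_0$ of $\zeta$ satisfies $s_0\ge S$. Then $q\to+\infty$ as $s\downarrow s_0$, so $q>q_0$ as long as $\zeta>0$. Since $q_0$ is integrable at $+\infty$, $\zeta$ stays positive and $\ell(a)>2$.

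Consequently, if we had $\ell\le2$ everywhere, then for each $a\in\cal O$ the first zero would lie in $[\frac12\log(2/a),S]$. The set $\cal O$ would be closed in $(0,\infty)$ and would contain no small $a$. This contradicts the connectedness of $(0,\infty)$, and so $\sup\ell>2$.

In view of the limits of $\ell$ at $0$ and $\infty$, the supremum is attained. At a maximum point put $\mu=\exp\int_0^s\beta$. Then $\frac d{ds}(\mu\dot Z_a)=-\mu\gamma\zeta\to-\infty$ as $s\to\infty$. Hence $Z_a$ is eventually decreasing, and $\ell(a)<Z_a(s)<4$ for large $s$.
\endProof

This proves the first assertion of Theorem~\ref{th1}. We now turn to nonradial solutions. For $g$ bounded and radial, write $f\prec g$ if $\av{f^*}_r\le\av g_r$ for all $r>0$. We have
\begin{equation}\label{heat}
f\prec g\quad\Longrightarrow\quad e^{h\Delta}f\prec e^{h\Delta}g\qquad(h>0).
\end{equation}
Indeed, if $|F|=|B_r|$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives $\int_Fe^{h\Delta}f^+\le\int f^*\,e^{h\Delta}{\bf 1}_{B_r}$. The last integral is at most $\int g\,e^{h\Delta}{\bf 1}_{B_r}$, because $e^{h\Delta}{\bf 1}_{B_r}$ is a positive superposition of indicators of centered balls.

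Let $f_1,\dots,f_n$ be constant multiples of components of a solution of \eqref{syst}. We relabel the drifts so that $\partial_tf_i=\Delta f_i+\nabla\cdot(f_ib_i)$. Call this family \emph{admissible} if there are constants $A_{ij}$ such that
$$\nabla\cdot b_i\le\sum_jA_{ij}f_j,\qquad A_{ij}\ge0\ \hbox{ for }j\ne i,\qquad\sum_jA_{ij}\le1.$$

\begin{lemma}\label{comp}
Let $(f_i)$ be admissible, and let $\bar u\ge0$ be a radial solution of \eqref{grav}, both defined on $[0,T]$. If $f_i(0)\prec\bar u(0)$ for all $i$, then $f_i(t)\prec\bar u(t)$ for all $i$ and $t\le T$.
\end{lemma}

\Proof
Let $D(r,t)=\max_i\av{f_i(t)^*}_r-\av{\bar u(t)}_r$, where at $r=0$ the mean values are replaced by the values at the origin. This function is continuous on $[0,\infty)\times(0,T]$. It satisfies $D\le C(1+r)^{-2}$, and also $D\le C\sqrt t$ by \eqref{init} and \eqref{heat}. Fix $\Lambda>\max_i\sup|f_i|+\sup\bar u$.

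Suppose that $D$ is positive somewhere. Then $e^{-\Lambda t}D$ has a positive maximum at a point $(r_0,t_0)$ with $t_0>0$, realized by some index $i$. Put $\delta=D(r_0,t_0)$. In what follows, functions are evaluated at $t_0$. We have $f_j\prec\bar u+\delta$ for all $j$.

If $r_0>0$, the function $r\mapsto\int_{B_r}(f_i^*-\bar u-\delta)$ has a maximum at $r_0$. Hence
$$\theta:=f_i^*(r_0)=\bar u(r_0)+\delta>0.$$
Choose $F$ with $\{f_i>\theta\}\subset F\subset\{f_i\ge\theta\}$ and $|F|=|B_{r_0}|$. Let $\mu$ and $\nu$ be the normalized Lebesgue measures on $F$ and $B_{r_0}$. If $r_0=0$, the formula for $\theta$ holds by definition, and we take for $\mu$ and $\nu$ the Dirac masses at a maximum point of $f_i$ and at the origin. In both cases, with $p=\int\bar u\,d\nu$,
$$\int f_i\,d\mu=p+\delta,\qquad\int f_j\,d\mu\le p+\delta\quad\hbox{for all }j.$$

First, $e^{-\Lambda t}\bigl(\int f_i(t)\,d\mu-\int\bar u(t)\,d\nu\bigr)$ is maximal at $t=t_0$, so
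\begin{equation}\label{dt}
\int\partial_tf_i\,d\mu-\int\partial_t\bar u\,d\nu\ge\Lambda\delta.
\end{equation}
Second, by \eqref{heat}, $\int e^{h\Delta}f_i\,d\mu\le\int e^{h\Delta}\bar u\,d\nu+\delta$ for $h\ge0$, with equality at $h=0$. Differentiating at $h=0$, we get
$$\int\Delta f_i\,d\mu\le\int\Delta\bar u\,d\nu.$$
Third, $\int\nabla\cdot\bigl((f_i-\theta)b_i\bigr)d\mu=0$. For $r_0=0$ this is clear. For $r_0>0$ it holds because $(f_i-\theta)^+b_i$ is Lipschitz with compact support, and the integrand vanishes a.e.\ on $\{f_i=\theta\}$. By admissibility,
$$\int\nabla\cdot(f_ib_i)\,d\mu=\theta\int\nabla\cdot b_i\,d\mu\le\theta(p+\delta).$$
On the other hand, $\int\nabla\cdot(\bar u\nabla\bar\varphi)\,d\nu=\bar u(r_0)p=(\theta-\delta)p$. Thus the left-hand side of \eqref{dt} is at most $(\theta+p)\delta<\Lambda\delta$, a contradiction.
\endProof

\begin{lemma}\label{bound}
Let $0<\eta<\eta_d$, or $\eta=\eta_d$ and $d\le9$. If $(f_i)$ is admissible and $\NN(f_i(0))\le\eta$ for all $i$, then for $t<T^*$
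$$\av{f_i(t)^*}_r\le\frac{C}{1+t+r^2},\qquad\NN(f_i(t))\le4(d-2).$$
Moreover, every solution of \eqref{grav} satisfies, for $t<T^*$,
\begin{equation}\label{neg}
\av{(-u(t))^*}_r\le\frac{C}{1+t+r^2},\qquad\NN(-u(t))\le4\NN(-u_0).
\end{equation}
\end{lemma}

\Proof
By Lemma~\ref{prof}, there are $a$ and $\rho_0$ such that $\rho^2W_a(\rho)\ge\eta/(d-2)$ for $\rho\ge\rho_0$. For $\tau>0$, the function $\bar u=(t+\tau)^{-1}U_a(|x|/\sqrt{t+\tau})$ is a positive global solution of \eqref{grav} with datum in $L^\infty_2$, and
$$\av{\bar u(t)}_r=\frac d{t+\tau}\,W_a\Bigl(\frac r{\sqrt{t+\tau}}\Bigr)\le d\min\Bigl(\frac a{t+\tau},\frac4{r^2}\Bigr).$$
For $r\ge\rho_0\sqrt\tau$ we have $\av{\bar u(0)}_r\ge\frac{d\eta}{d-2}r^{-2}\ge\av{f_i(0)^*}_r$. For smaller $r$ we have $\av{\bar u(0)}_r\ge dW_a(\rho_0)/\tau$, which exceeds $\|f_i(0)\|_\infty$ if $\tau$ is small. Lemma~\ref{comp} gives the first assertion.

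For a solution of \eqref{grav} and any $\varepsilon>0$, the single function $f=-\varepsilon u$ is admissible, with $A_{11}=-1/\varepsilon$. Choosing $\varepsilon$ so that $\NN(f(0))=d-2<\eta_d$, we obtain \eqref{neg}. If $\NN(-u_0)=0$, then $u\ge0$ and \eqref{neg} is trivial.
\endProof

These bounds do not see where the solution is located. The decay in space is recovered by a barrier.

\begin{lemma}\label{point}
If a global solution of \eqref{syst} satisfies $\|u(t)\|_\infty\le C(1+t)^{-1}$ and $\|b_j(t)\|_\infty\le C(1+t)^{-1/2}$ for all $j$, then \eqref{decay} holds.
\end{lemma}

\Proof
Let $C_0$ be a common constant for these bounds and for $\|u_0\|_{L^\infty_2}$. Put $K=\max_j\sum_k|c_{jk}|$ and $R=6+2C_0+2KC_0$. Consider
$$y=|x|-R\sqrt{1+t},\qquad H=2C_0y^{-2}\qquad\hbox{in the region }y\ge\sqrt{1+t}.$$
There $\Delta H\le12C_0y^{-4}$, and so
$$H_t-\Delta H-|b_j||\nabla H|-KH^2\ge\frac{2C_0}{y^3\sqrt{1+t}}\,(R-6-2C_0-2KC_0)=0.$$
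The function $v=\max_j|u_j|$ is smaller than $H$ on the lateral boundary. For $t\le T$ we have $v-H\le C\sqrt t$ by \eqref{init}, and $v\to0$ uniformly as $|x|\to\infty$.

If $v>H$ somewhere with $t\le T$, then $e^{-\Lambda t}(v-H)$ has a positive maximum at a point with $y>\sqrt{1+t}$ and $0<t\le T$. At that point $v=\pm u_j$ for some $j$. The equation $\partial_tu_j=\Delta u_j+b_j\cdot\nabla u_j+u_j\nabla\cdot b_j$ then gives
$$\Lambda(v-H)\le K(v^2-H^2)\le2KC_0(v-H),$$
which is false for large $\Lambda$. Hence $v\le H$, and $v\le8C_0|x|^{-2}$ for $|x|\ge2R\sqrt{1+t}$. For the other $x$, \eqref{decay} follows from $v\le C_0(1+t)^{-1}$.
\endProof

\noindent{\em Proof of Theorem~\ref{th global}.}
Observe first that if $\av{(\pm f)^*}_r\le C/(\tau+r^2)$ for all $r$, then $\|f\|_\infty\le C/\tau$ and
\begin{equation}\label{drift}
|\nabla E_d*f(x)|\le C\int_0^\infty r^{-d}\int_{|y-x|<r}|f(y)|\,dy\,dr\le C\tau^{-1/2}.
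\end{equation}

(b) Take $\eta\in(0,\eta_d)$ larger than the maximum in the assumption. In the first case, the $2m$ functions $\pm\eta u_j/\alpha_j$ form an admissible family, whose nonzero coefficients are the numbers $|c_{jk}|\alpha_k/\eta$. In the second case, the $m$ nonnegative functions $\eta u_j/\alpha_j$ are admissible, with $A_{jj}=c_{jj}\alpha_j/\eta$ and $A_{jk}=c_{jk}^+\alpha_k/\eta$ for $k\ne j$. Lemma~\ref{bound} and \eqref{drift} give $T^*=\infty$ and the hypotheses of Lemma~\ref{point}.

(a) Suppose that $\eta<\eta_d$ or $d\le9$. If $\NN(u_0)\le\eta$, we apply Lemma~\ref{bound} to $f=u$, use \eqref{neg}, and conclude in the same way.

If $u_0$ is radial and $\NN_0(u_0)\le\eta$, we compare $w$, through \eqref{w}, with the self-similar solution in the proof of Lemma~\ref{bound}. Together with \eqref{neg}, this gives $|w|\le C/(1+t+r^2)$. Hence $|\nabla\varphi|=r|w|\le C(1+t)^{-1/2}$ and $T^*=\infty$. For $t\ge1$, the interior gradient estimate for \eqref{w} on cylinders of radius $\sqrt{t/2}$ yields $|w_r|\le Ct^{-1/2}(t+r^2)^{-1}$. So $|u|=|rw_r+dw|\le C/t$, and Lemma~\ref{point} applies.

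There remains the case $d\ge10$, $\eta=2(d-2)$. Let $\bar u\ge0$ be the radial solution with $\bar w(r,0)=\min(A,2r^{-2})$, where $dA\ge\|u_0\|_\infty$. It suffices to show that $\bar u$ is global. Indeed, Lemma~\ref{comp} (or the radial comparison principle), \eqref{neg} and \eqref{drift} then bound $\nabla\varphi$ on finite time intervals. By scaling we may take $A=1/4$.

Suppose that $\bar u$ has a finite life span $T$. By \eqref{z}, $y=2-\bar z$ solves
$$y_t=y_{rr}+\frac{d-3+\bar z}{r}\,y_r+(d-2)\bar w\,y.$$
On each compact subinterval of $[0,T)$, $\bar w$ is bounded and $y>0$ near $r=0$. Hence $y\ge0$ by the maximum principle. On $\frac12\le r\le\frac32$, the coefficient of $y_r$ is thus at most $2d$, and $y(r,0)\ge1$. There $e^{-\Lambda t}(1-4(r-1)^2)^2$ is a subsolution if $\Lambda=4d^2+16$. It follows that $\bar w(1,t)\le2-e^{-\Lambda T}$ for $t<T$.

By part 2 of Lemma~\ref{prof}, for large $a$ the function $(1+t)^{-1}W_a(r/\sqrt{1+t})$ exceeds this bound at $r=1$ for all $t\le T$. Being decreasing in $r$, it also exceeds $\bar w$ at $t=0$, $r\le1$. Comparison in the unit ball gives $\bar w\le a$ for $r\le1$. Therefore $|\nabla\bar\varphi|=r\bar w\le\max(a,2)$ for all $r$ and $t<T$, and $\bar u$ can be continued beyond $T$. This contradiction ends the proof.
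\endProof

\begin{remark}\rm
For the Debye equation and the Nernst--Planck system, the second condition in (b) holds with all the $\alpha_k$ equal and arbitrarily large. So \eqref{decay} is true for \emph{all} nonnegative data in $L^\infty_2$. Since \eqref{grav} is a special case of \eqref{syst}, Theorem~\ref{th1}(ii) shows that $\eta_d$ cannot be replaced by a larger number in (b).
\end{remark}

\section{Blow up of real-valued solutions}\label{sec blow}

We show that global existence above the threshold would produce a self-similar solution not allowed by Lemma~\ref{class}. The starting point is a universal bound. It comes from Fujita's argument with the backward heat kernel, which was used for nonnegative radial solutions of \eqref{grav} in \cite{BZ}.

\begin{lemma}\label{univ}
Let $u$ be a global radial solution of \eqref{grav} with $u_0\ge-\varepsilon|x|^{-2}$, $0\le\varepsilon\le1$. Then $-4\varepsilon\le z(r,t)\le C(d)$ for all $r$ and $t$.
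\end{lemma}

\Proof
By \eqref{neg}, $\int_{B_r}u^-\le4\varepsilon\sigma_dr^{d-2}$. Since $\sigma_dr^{d-2}z=\int_{B_r}u$, we get $z\ge-4\varepsilon$ and
\begin{equation}\label{shell}
z(r',t)+4\varepsilon\ge2^{2-d}z^+(r,t)\qquad\hbox{for }r\le r'\le2r.
\end{equation}
Let $g_T$ be the heat kernel of $\R^{d+2}$, and put $Y(s)=\int w(\xi,t+s)g_{T-s}(\xi)\,d\xi$ for $0\le s<T$. From \eqref{w} and Jensen's inequality,
$$Y'=\int w^2\Bigl(\frac{d-2}2\,g_{T-s}-\frac12\,\xi\cdot\nabla g_{T-s}\Bigr)d\xi\ge\frac{d-2}2\,Y^2.$$
As $Y$ is finite on $[0,T)$, we must have $TY(0)\le2/(d-2)$. Consequently
$$T\int\bigl(z(|\xi|,t)+4\varepsilon\bigr)|\xi|^{-2}g_T(\xi)\,d\xi\le C(d).$$
The integrand is nonnegative. We take $T=r^2$, keep only the shell $r\le|\xi|\le2r$, and use \eqref{shell}.
\endProof

\begin{theorem}\label{th blow}
Let $\eta>\eta_d$, and let $u_{0,n}\in L^\infty_2$ be radial functions such that
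$$-\varepsilon_n\le|x|^2u_{0,n}(x)\le C,\qquad\varepsilon_n\to0,\qquad|x|^2u_{0,n}(x)\to\eta\quad\hbox{a.e.}$$
Then, for all large $n$, the solution of \eqref{grav} with datum $u_{0,n}$ blows up in finite time.
\end{theorem}

\Proof
Put $\ell_0=\eta/(d-2)$. Let $\cal C$ be the set of bounded nonnegative continuous functions on $(0,\infty)\times[0,\infty)$ which solve \eqref{z} classically for $t>0$ and equal $\ell_0$ at $t=0$.

Suppose that the solutions are global along a subsequence. By Lemma~\ref{univ}, the corresponding functions satisfy $-4\varepsilon_n\le z_n\le C(d)$. Their initial values are uniformly Lipschitz on compact subsets of $(0,\infty)$ and converge to $\ell_0$. We regard \eqref{z} as a linear equation with locally bounded coefficients. The local H\"older estimates up to $t=0$ and the interior Schauder estimates \cite[Chapters III, IV]{LSU} show that a subsequence of $z_n$ converges to an element of $\cal C$. So $\cal C$ is nonempty.

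We claim that $\cal C$ has a smallest element. For $k\ge3$, choose $\chi_k\in C_c^\infty(1/k,k)$ with $0\le\chi_k\le\chi_{k+1}\le1$ and $\chi_k=1$ on $[2/k,k/2]$. Let $\underline z_k$ solve \eqref{z} on $1/k<r<k$, with zero boundary values and initial value $\ell_0\chi_k$. By comparison,
$$0\le\underline z_k\le\underline z_{k+1}\le z\qquad\hbox{for every }z\in\cal C.$$
In particular $\underline z_k$ stays bounded. Since \eqref{z} is linear in the derivatives, $\underline z_k$ exists for all $t$. By interior estimates, $\underline z=\lim\underline z_k$ solves \eqref{z}. The inequalities $\underline z_k\le\underline z\le z$ show that it is continuous at $t=0$, with value $\ell_0$. This proves the claim.

The set $\cal C$ is invariant under the scalings $z\mapsto z(\lambda r,\lambda^2t)$, and so is its smallest element. Hence $Z(s)=\underline z(e^s,1)=\underline z(1,e^{-2s})$ is a bounded nonnegative solution of \eqref{Z}, which tends to $\ell_0$ as $s\to\infty$. By Lemma~\ref{class}, either $\ell_0=2$ or $\ell_0=\ell(a)$ for some $a$. Both are impossible, because $\ell_0>\sup\ell\ge2$.
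\endProof

\noindent{\em Proof of Theorem~\ref{th1}(ii).}
The functions $\eta(\frac1n+|x|)^{-2}$ satisfy the assumptions of Theorem~\ref{th blow}. They are obtained from $\eta(1+|x|)^{-2}$ by the scaling $u_0\mapsto n^2u_0(n\,\cdot)$ of \eqref{grav}. This gives the first assertion.

For the second one, fix $\eta_d<\eta'<\eta''<\eta$ and put $g_n=\eta'\chi_n(|x|)|x|^{-2}$, with $\chi_n$ as above. Let $\phi$ be a real radial Schwartz function with $\widehat\phi=1$ near the origin, and let $\phi_R=R^{-d}\phi(\cdot/R)$. For $R\ge1$,
$$|\phi_R*g_n(x)|\le C_nR^{-d}(1+|x|/R)^{-2}\le C_nR^{2-d}|x|^{-2}.$$
Choose $R_n$ so that $C_nR_n^{2-d}\le1/n$. The functions $h_n=g_n-\phi_{R_n}*g_n$ belong to ${\cal S}_0$, because their Fourier transforms vanish near the origin. They satisfy the assumptions of Theorem~\ref{th blow} with $\eta'$ in place of $\eta$. So for some large $n$, the datum $h=h_n$ leads to blow up and $|h|\le\eta''|x|^{-2}$. The same is true of $u_0=\lambda^2h(\lambda\,\cdot)$ for every $\lambda>0$, and for small $\lambda$
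$$|u_0(x)|\le\min\bigl(\lambda^2\|h\|_\infty,\ \eta''|x|^{-2}\bigr)\le\eta(1+|x|)^{-2}.$$
\endProof

Theorem~\ref{th2} concerns data with no symmetry. Its proof is a variant of the moment method \cite{Bil}. We use a bounded weight and the classical stress tensor identity
\begin{equation}\label{stress}
\Delta\varphi\,\nabla\varphi=\nabla\cdot\bigl(\nabla\varphi\otimes\nabla\varphi-\tfrac12|\nabla\varphi|^2\,{\rm Id}\bigr).
\end{equation}
The weight is suggested by the monotonicity formula for harmonic maps.

\medskip
\noindent{\em Proof of Theorem~\ref{th2}.}
With $r=|x|$, let
$$\psi=\frac{(1+r^2)^{2-d/2}}{d-4},\qquad q=(1+r^2)^{1-d/2}.$$
Then $\nabla\psi=-qx$, $|\Delta\psi|\le d$, and
\begin{equation}\label{pos}
D^2\psi-\tfrac12\Delta\psi\,{\rm Id}=(d-2)(1+r^2)^{-d/2}\bigl(\tfrac12{\rm Id}+x\otimes x\bigr).
\end{equation}
Writing $\psi$ as a superposition of Gaussians, we find $\widehat\psi(\xi)=c\int_0^\infty e^{-s-|\xi|^2/(4s)}s^{-3}ds>0$. Since $\widehat f$ vanishes to infinite order at $0$, the function $\psi*f$ belongs to the Schwartz class, is not zero, and has zero integral. So it is positive somewhere. After a translation we may assume that $\kappa:=\int\psi f>0$.

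Let $u$ be the solution with $u_0=\lambda f$. We have $\|u(t)\|_1\le\lambda\|f\|_1$, and $\nabla\varphi(t)\in L^2\cap L^\infty$, which justifies the integrations by parts below. Put
$$I(t)=\int\psi u\,dx,\qquad M(r,t)=\int_{B_r}u\,dx,\qquad J(t)=\int_0^\infty qM^2r^{1-d}\,dr.$$
By \eqref{stress} and \eqref{pos},
\begin{align*}
I'&=\int u\Delta\psi+(d-2)\int(1+r^2)^{-d/2}\Bigl(\tfrac12|\nabla\varphi|^2+(x\cdot\nabla\varphi)^2\Bigr)\\
&\ge-d\lambda\|f\|_1+\frac{d-2}2\int q\,(\partial_r\varphi)^2
\ \ge\ -d\lambda\|f\|_1+\frac{d-2}{2\sigma_d}\,J.
\end{align*}
In the last step we used the Gauss formula $\int_{|x|=r}\partial_r\varphi=M(r,t)$ and the Cauchy--Schwarz inequality on spheres.

Choose $R$, independent of $\lambda$, so that $\|f\|_1\psi(R)\le\kappa/2$. Since $q\le r^{2-d}$ and $|M|\le\lambda\|f\|_1$, splitting the integral at $R$ gives
$$I=\int_0^\infty rqM\,dr\le\tfrac12R^2J^{1/2}+\tfrac12\lambda\kappa.$$
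Whenever $I\ge\lambda\kappa$, we thus have $J\ge\lambda^2\kappa^2R^{-4}$, and so $I'\ge c\lambda^2$ if $\lambda$ is large, with $c=c(f)$. As $I(0)=\lambda\kappa$, it follows that $I(t)\ge\lambda\kappa+c\lambda^2t$ on $[0,T^*)$. But $I(t)\le\lambda\psi(0)\|f\|_1$, and therefore $T^*\le C(f)/\lambda$.
\endProof

\begin{remark}\rm
This proof applies to every $f\in L^1\cap L^\infty_2$ such that $\psi*f$ is positive at some point. The restriction $d\ge5$ is needed for $\psi$ to be bounded. We do not know whether Theorem~\ref{th2} holds for $d=3,4$.
\end{remark}

\end{document}
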